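\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Nm}{\mathrm{N}}

\title{A Sturm bound for cusp forms on $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a number field, and $\phi$ a non-zero cusp form on $\GL_n(\A_F)$ of a given Archimedean type, not necessarily a Hecke eigenform. We prove that if the level of $\phi$ is a prime ideal of norm $q$, then one of the first $O(q^{n-1})$ Fourier coefficients of $\phi$ is non-zero. This is the order of the index of the level subgroup, as in Sturm's bound for holomorphic modular forms. The same coefficients control the Petersson norm of $\phi$. The result is uniform in the Archimedean type, and holds with a longer range at every level.
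\end{abstract}

\maketitle

\section{Introduction}

Let $f(z)=\sum a(m)e^{2\pi imz}$ be a non-zero holomorphic cusp form of weight $k$ for $\Gamma_0(N)$. By the valence formula, $a(m)\neq0$ for some
\begin{equation}\label{sturm}
m\leq \frac{k}{12}\,[\mathrm{SL}_2(\Z):\Gamma_0(N)].
\end{equation}
This is known as the Sturm bound, after its extension to congruences in \cite{Sturm}. It applies to all forms, not only to eigenforms, and it is linear in the index.

Bounds of this kind are known for Siegel modular forms \cite{PY}, for Hilbert modular forms \cite{BP}, and for other holomorphic forms \cite{Pollack}. Without holomorphy there is no valence formula. Huntley \cite{Huntley} treated Maass forms by estimating a Rayleigh quotient, and Armana and Wei \cite{AW} treated $\GL_2$ over function fields by a study of the quotient graph. To our knowledge, no bound of the order of the index has been obtained for $\GL_n$ with $n\geq3$, or for $\GL_2$ over a number field with a complex place.

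For general $n$ the usual tool is the Rankin--Selberg $L$-function $L(s,\pi\times\tilde\pi')$. It was applied to pairs of eigenforms by Moreno \cite{Moreno} and Brumley \cite{Brumley}, and to linear combinations of eigenforms by Duke and Kowalski \cite{DK}. Its functional equation makes the correlation of two eigenforms negligible in sums longer than its conductor. When the central characters are trivial and the common level is a prime of norm $q$, this conductor has order
\begin{equation}\label{square}
q^{2n-2},
\end{equation}
whereas the index has order
\begin{equation}\label{index}
q^{n-1}.
\end{equation}

In this note we reach (\ref{index}). Let $F$ be a number field of degree $l$ with ring of integers $\OO$, and let $n\geq2$. We consider cusp forms $\phi$ on $\GL_n(\A_F)$ of level $\n$ and of a given Archimedean type $W_\infty$; the definitions are in \S2. The type has a size $T\geq1$, which is of order $k$ for holomorphic forms of weight $k$, and of order $1+|t|$ for Maass forms of eigenvalue $\frac14+t^2$. The Fourier coefficients $A(\m)$ of $\phi$ are indexed by tuples $\m=(\mathfrak m_1,\dots,\mathfrak m_{n-1})$ of non-zero ideals of $\OO$. Put
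\begin{equation}\label{rho}
\|\m\|=\prod_{i=1}^{n-1}\Nm(\mathfrak m_i)^i,\qquad
\rho(\phi)=\lim_{s\to1^+}(s-1)\sum_{\m}\frac{|A(\m)|^2}{\|\m\|^s}.
\end{equation}
There are $O(X)$ tuples with $\|\m\|\leq X$, and $\rho(\phi)$ is the square of the Petersson norm of $\phi$, suitably normalized.

\medskip
\noindent
{\bf Theorem.} {\it There is a constant $c=c(n,F)>1$ with the following property. Let $\n\neq\OO$ be an ideal of norm $N$ with $r$ distinct prime divisors, the least of whose norms is $p$, and put
$$
X=c^r\left(\frac{N^2T^{ln}}{p}\right)^{n-1}.
$$
If $\phi$ is a non-zero cusp form of level $\n$ and type $W_\infty$, then $A(\m)\neq0$ for some $\m$ with $\|\m\|\leq X$. More precisely,
\begin{equation}\label{main}
\sum_{\|\m\|\leq X}\frac{|A(\m)|^2}{\|\m\|}\geq c^{-r}\rho(\phi).
\end{equation}
In particular, if $\n$ is a prime ideal of norm $q$, this holds with}
$$
X=c\,q^{n-1}T^{ln(n-1)}.
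$$

\medskip

Thus, for the cuspidal representations with a given prime conductor, central character and Archimedean component, the sequences of coefficients of the newforms are linearly independent already in the range $\|\m\|\ll q^{n-1}$. For holomorphic forms on $\GL_2(\A_\Q)$ this range is best possible, by a dimension count. We do not claim this for other types; there a smaller exponent would give a power saving for the multiplicity of the Archimedean component.

At composite level the Theorem falls short of the index. For the inequality (\ref{main}) this cannot be avoided, as we show at the end of \S3. We do not know whether the non-vanishing alone holds in a range of the order of the index at every level.

The proof unfolds $|\phi|^2$ against a positive series attached to a lattice of covolume $\asymp N^{n-1}$. As in Siegel's argument for holomorphic forms (see \cite{PY}), Minkowski's theorem supplies short vectors. The difficulty is that only some of the lattice vectors lead to the coefficients $A(\m)$; the others belong to other cusps. We show that a cusp form has little mass where the short vectors are all of the second kind.

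\section{Preliminaries on cusp forms and lattices}

Here we fix notation and collect the facts needed in \S3 and \S4. Unless otherwise indicated, all implied constants depend on $n$ and $F$ only.

Write $G=\GL_n$, $\A=\A_F=F_\infty\times\A_f$, and $g=(g_\infty,g_f)$ for $g\in G(\A)$. Let $\mathfrak d$ be the different of $F$, and put
$$
D=\Nm(\mathfrak d),\qquad h=\frac{n(n-1)}2.
$$
Vectors are rows, and $e=(0,\dots,0,1)$. For a scalar, vector or matrix $x$ over $F_\infty$, let $|x|^2$ be the sum of the squares of the ordinary absolute values of its entries at all Archimedean places. For determinants and finite id\`eles, $|\cdot|$ is the id\`elic modulus. Let $G(\A)^1$ and $G(F_\infty)^1$ be the subgroups on which $|\det|=1$, and put
$$
Y=G(F)\backslash G(\A)^1.
$$
A hat denotes closure in the finite ad\`eles, and
$$
K_1(\n)=\{k\in G(\hat\OO): ek\equiv e \bmod \n\},\qquad K_0(\n)=\hat\OO^\times K_1(\n).
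$$

Let $U$ be the group of upper triangular unipotent matrices, and $\psi$ its standard generic character, formed from the standard character of $\A_\Q/\Q$ and the trace. A cusp form $\phi$ is determined by its Whittaker function
$$
W_\phi(g)=\int_{U(F)\backslash U(\A)}\phi(ug)\overline{\psi(u)}\,du;
$$
see \cite{Shalika}. For every measurable $\Phi\geq0$ on $\A^n$ we have the Rankin--Selberg identity
\begin{equation}\label{unfold}
\int_Y|\phi(g)|^2\sum_{0\neq x\in F^n}\Phi(xg)\,dg
=\int_{U(\A)\backslash G(\A)^1}|W_\phi(g)|^2\Phi(eg)\,dg.
\end{equation}
This is the computation of \cite[\S4]{JS}. One unfolds the sum over $x$ and applies Parseval's identity to the columns of $U$ in turn, the constant terms being zero by cuspidality. All terms are non-negative, so no regularity of $\Phi$ is needed.

Let $Z_j$ run over an orthonormal basis of the real Lie algebra $\mathfrak{sl}_n(F_\infty)$, acting by right differentiation, and put
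$$
\Delta=-\sum_jZ_j^2,\qquad |\nabla\phi|^2=\sum_j|Z_j\phi|^2.
$$
By a {\it type} we mean a non-zero function $W_\infty$ in the Whittaker model of an irreducible unitary generic representation of $G(F_\infty)$, lying in one isotypic component for the standard maximal compact subgroup. Since $\Delta$ is a linear combination of Casimir operators of these two groups, we have $\Delta W_\infty=\lambda W_\infty$ with $\lambda\geq0$. The size of the type is
$$
T=1+\sqrt\lambda.
$$
A cusp form $\phi$ has {\it level $\n$ and type $W_\infty$} if it has a unitary central character, is right invariant under $K_1(\n)$, and satisfies
$$
W_\phi(g)=W_\infty(g_\infty)W_f(g_f)
$$
for some function $W_f$. Then $\Delta\phi=\lambda\phi$.

Let $t=\mathrm{diag}(t_1,\dots,t_n)\in G(\A_f)$ with $t_n=1$, and put $\delta(t)=\prod_{i<j}|t_i/t_j|$. By invariance under $U(\hat\OO)$, we have $W_f(t)=0$ unless each $t_i/t_{i+1}$ generates an ideal $\mathfrak m_i\mathfrak d^{-1}$ with $\mathfrak m_i\subset\OO$. In that case we define
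$$
A(\m)=\delta(t)^{-1/2}W_f(t).
$$
For a suitably normalized newform and $\m$ prime to $\n$, these are the usual Hecke eigenvalues \cite{Shintani}. By Jacquet and Shalika \cite{JS}, the global Rankin--Selberg integral of $|\phi|^2$ has a simple pole at $s=1$ with residue proportional to $\|\phi\|^2=\int_Y|\phi|^2$, and its Archimedean factor converges at $s=1$. Hence the limit $\rho(\phi)$ in (\ref{rho}) exists, and is positive if $\phi\neq0$.

\medskip
Next we introduce the lattices. Put
$$
\hat L=\hat\n\times\cdots\times\hat\n\times\hat\OO,\qquad
\hat L^0=\hat\n\times\cdots\times\hat\n,
$$
and let $\hat L^*$ consist of those $x\in\hat L$ whose last coordinate is a unit modulo $\n$. For $g\in G(\A)^1$, let $L_g$, $L_g^0$ and $L_g^*$ be the sets of $x\in F^n$ with $xg_f$ in $\hat L$, $\hat L^0$ and $\hat L^*$ respectively. With the length
$$
|x|_g=|xg_\infty|,
$$
the $\OO$-module $L_g$ is a Euclidean lattice of rank $nl$ and covolume $c_0N^{n-1}$, where $c_0=c_0(n,F)$. The last coordinate of $xg_f$ defines a surjective $\OO$-linear map
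$$
\tau:L_g\longrightarrow\OO/\n
$$
with kernel $L_g^0$, and $L_g^*$ is the inverse image of the units. Since $\n\neq\OO$, we have $0\notin L_g^*$.

Let $w(x)=(1+|x|^2)^{-nl}$ for $x\in F_\infty^n$. For $R\geq1$ define
\begin{equation}\label{theta}
\theta(g)=\sum_{x\in L_g}w\Big(\frac{xg_\infty}{R}\Big),\qquad
\theta^*(g)=\sum_{x\in L_g^*}w\Big(\frac{xg_\infty}{R}\Big).
\end{equation}
These are functions of moderate growth on $Y$, right invariant under $K_0(\n)$. Comparing term by term, we find
\begin{equation}\label{slow}
|\nabla\theta|\ll\theta,\qquad
\theta(gg')\asymp\theta(g)\quad\text{if } g'\in G(F_\infty)^1,\ |g'|+|g'^{-1}|\ll1.
\end{equation}
Let $\nu_g(R)$ count the $x\in L_g$ with $|x|_g\leq R$. Any ball of radius $R/2$ contains at most $\nu_g(R)$ lattice points. Hence $\nu_g(HR)\ll H^{nl}\nu_g(R)$ for $H\geq1$, and $\nu_g(R)\gg R^{nl}N^{1-n}$. Dyadic summation now gives $\theta(g)\asymp\nu_g(R)$, and
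\begin{equation}\label{tail}
\theta(g)\gg R^{nl}N^{1-n},\qquad
\sum_{\substack{x\in L_g\\ |x|_g>HR}}w\Big(\frac{xg_\infty}{R}\Big)\ll \frac{\theta(g)}{H}.
\end{equation}
It also gives $R^{-nl}\theta(g)\ll\nu_g(1)$. On the other hand, $R^{-nl}\theta(g)$ is a Riemann sum, which tends to $c_0^{-1}N^{1-n}\int w$ as $R\to\infty$. Since cusp forms decay rapidly, dominated convergence yields
\begin{equation}\label{limit}
\lim_{R\to\infty}R^{-nl}\int_Y|\phi|^2\theta\,dg\ll N^{1-n}\|\phi\|^2.
\end{equation}

\section{Proof of the Theorem}

Let $\phi\neq0$ have level $\n$ and type $W_\infty$, and define
\begin{equation}\label{S}
S(R)=\int_Y|\phi|^2\theta\,dg,\qquad S^*(R)=\int_Y|\phi|^2\theta^*\,dg.
\end{equation}
Then $0<S(R)<\infty$. As $\phi$ and its derivatives decay rapidly, we may integrate by parts to get
$$
\int_Y|\nabla\phi|^2\theta\,dg=\lambda S(R)-\sum_j\int_Y\bar\phi\,(Z_j\phi)(Z_j\theta)\,dg.
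$$
By (\ref{slow}) and Cauchy's inequality, it follows that
\begin{equation}\label{energy}
\int_Y|\nabla\phi|^2\theta\,dg\ll T^2S(R).
\end{equation}

We first express $S^*(R)$ in terms of the Fourier coefficients. By (\ref{unfold}),
\begin{equation}\label{Sstar}
S^*(R)=\int_\Omega|W_\phi(g)|^2\,w\Big(\frac{eg_\infty}{R}\Big)\,dg,
\end{equation}
where $\Omega$ is the subset of $U(\A)\backslash G(\A)^1$ on which $eg_f\in\hat L^*$. Write $g_f=uztk$ with $u\in U(\A_f)$, $z$ central, $t$ diagonal with $t_n=1$, and $k\in G(\hat\OO)$. Then $eg_f\in\hat L^*$ if and only if $k\in K_0(\n)$ and $z$ generates an integral ideal $\mathfrak a$ prime to $\n$. In this case $|W_f(g_f)|=|W_f(t)|$, and if $t$ corresponds to $\m$ then
\begin{equation}\label{det}
|\det g_\infty|=|\det g_f|^{-1}=D^{-h}\|\m\|\,\Nm(\mathfrak a)^n.
\end{equation}
The invariant measure in these coordinates carries the factor $\delta(t)^{-1}$. Writing $g_\infty$ as a positive scalar times an element $g'$ of $G(F_\infty)^1$, we obtain
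\begin{equation}\label{series}
S^*(R)=\sum_{\m}\sum_{(\mathfrak a,\n)=1}|A(\m)|^2\,
J\Big(\frac{\|\m\|\,\Nm(\mathfrak a)^n}{R^{nl}}\Big),
\end{equation}
where
$$
J(y)=C_\n\int_{U(F_\infty)\backslash G(F_\infty)^1}|W_\infty(g')|^2\,
w\big((yD^{-h})^{1/(nl)}eg'\big)\,dg'
$$
and $C_\n>0$ depends on $\n$ and the measures. The function $J$ is positive and non-increasing. Therefore
\begin{equation}\label{J}
J(y)\leq\frac{\kappa}{y},\qquad\text{where }\ \kappa=\int_0^\infty J(y)\,dy.
\end{equation}

To bound $\kappa$, let $s>1$ and $M>1$, and keep in (\ref{series}) only the terms with $\mathfrak a=\OO$ and $\|\m\|\geq M$. This gives
$$
\int_1^\infty S^*(u^{1/(nl)})\frac{du}{u^{s+1}}
\geq\sum_{\|\m\|\geq M}\frac{|A(\m)|^2}{\|\m\|^s}\int_{1/M}^MJ(y)y^{s-1}dy.
$$
Multiply by $s-1$, let $s\to1$, and then let $M\to\infty$. Since $S^*\leq S$, we deduce from (\ref{limit}) that
\begin{equation}\label{kappa}
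\kappa\,\rho(\phi)\ll N^{1-n}\|\phi\|^2.
\end{equation}
In particular $0<\kappa<\infty$.

The next step is to bound $S^*(R)$ from below. Put
\begin{equation}\label{R0}
R_0^{nl}=\Big(\frac{N^2}{p}\Big)^{n-1}T^{lh}.
\end{equation}
According to the Lemma in \S4, there is a constant $C_1=C_1(n,F)$ such that
\begin{equation}\label{compare}
S(R)\ll2^rS^*(R)\qquad\text{for }\ R=C_14^rR_0.
\end{equation}
We fix this $R$. With a parameter $H\geq1$ to be chosen below, set
$$
X_0=(HR)^{nl}(HT)^{lh}.
$$
We cover $\Omega$ by the three sets
\begin{align*}
\Omega_1&:\quad |eg_\infty|>HR,\\
\Omega_2&:\quad |eg_\infty|\leq HR,\quad |\det g_\infty|>X_0,\\
\Omega_3&:\quad |\det g_\infty|\leq X_0,
\end{align*}
and denote their contributions to (\ref{Sstar}) by $S_1,S_2,S_3$. Reading (\ref{unfold}) from right to left and using (\ref{tail}), we get
\begin{equation}\label{S1}
S_1\ll H^{-1}S(R).
\end{equation}

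On $\Omega_2$ the Whittaker function oscillates rapidly. Let $g_\infty=uak$ be the Iwasawa decomposition, where $a$ has positive diagonal entries $a_{1,v},\dots,a_{n,v}$ at the place $v$. Let $y$ be the largest of the ratios $a_{i,v}/a_{i+1,v}$. Since $a_{n,v}\leq HR$, we have $a_{i,v}\leq y^{n-i}HR$, and hence
$$
X_0<|\det g_\infty|\leq(HR)^{nl}y^{lh}.
$$
Thus $y>HT$. Choose $i$ and $v$ at which $y$ is attained, and let $Z=k^{-1}E_{i,i+1}k$, where $E_{i,i+1}$ is the elementary matrix at the place $v$. Then $|Z|=1$, and
$$
W_\phi(g\exp(sZ))=\psi(1+syE_{i,i+1})W_\phi(g)\qquad(s\in\R).
$$
Differentiating at $s=0$, we find $|ZW_\phi(g)|\geq2\pi y|W_\phi(g)|$, so that
$$
|W_\phi(g)|^2\leq(HT)^{-2}\sum_j|W_{Z_j\phi}(g)|^2\qquad(g\in\Omega_2).
$$
We apply (\ref{unfold}) to the cusp forms $Z_j\phi$, and then use (\ref{energy}). The result is
\begin{equation}\label{S2}
S_2\leq(HT)^{-2}\int_Y|\nabla\phi|^2\theta^*\,dg\ll H^{-2}S(R).
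\end{equation}

Take $H=C_22^r$, with $C_2=C_2(n,F)$ large. By (\ref{S1}) and (\ref{S2}), the terms $S_1$ and $S_2$ can be absorbed in the left side of (\ref{compare}). Together with the first bound in (\ref{tail}), this gives
\begin{equation}\label{lower}
R^{nl}N^{1-n}\|\phi\|^2\ll S(R)\ll2^rS_3.
\end{equation}
By (\ref{det}), $S_3$ is the part of (\ref{series}) with $\|\m\|\Nm(\mathfrak a)^n\leq D^hX_0$. Our choices of $R$ and $H$ show that $D^hX_0\leq X$ once $c$ is large enough. Hence, by (\ref{J}),
\begin{equation}\label{upper}
S_3\leq\kappa R^{nl}\zeta_F(n)\sum_{\|\m\|\leq X}\frac{|A(\m)|^2}{\|\m\|}.
\end{equation}
From (\ref{kappa}), (\ref{lower}) and (\ref{upper}) we conclude that
$$
\rho(\phi)\ll2^r\sum_{\|\m\|\leq X}\frac{|A(\m)|^2}{\|\m\|}.
$$
After enlarging $c$ this is (\ref{main}). As $\rho(\phi)>0$, the sum is non-zero, and the Theorem is proved.

\medskip
\noindent
{\bf Remark.} The quantity $N^2/p$ is needed in (\ref{main}). Take $F=\Q$, $n=2$, a fixed even weight $k\geq4$, and a large squarefree $N$. Let $f$ be the image of the first Poincar\'e series for $\Gamma_0(N)$ under the Atkin--Lehner involution at $p$. Its Petersson norm is $\asymp_k1$, so in the classical normalization $\rho(f)\asymp_k[\mathrm{SL}_2(\Z):\Gamma_0(N)]^{-1}$, and $c^{-r}\rho(f)\gg_kN^{-2}$. In its Fourier expansion \cite[Chapter 3]{Iwaniec}, the moduli of the Kloosterman sums are multiples of $N/\sqrt p$. Estimating these sums trivially and using $J_{k-1}(x)\ll x^{k-1}$ for the Bessel function, we get $A(m)\ll_k(mp/N^2)^{(k-1)/2}$. Thus (\ref{main}) can hold only if
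$$
X\gg_k\frac{N^2}{p}\,N^{-2/(k-1)}.
$$

\section{A lower bound for $S^*(R)$}

It remains to prove (\ref{compare}). For $g\in G(\A)^1$ and an $F$-subspace $V$ of $F^n$ with $0<\dim V<n$, write $V_\infty=V\otimes_\Q\R$. All lengths and distances below refer to $|\cdot|_g$. Let $\mu_g(V)$ be the least $\mu$ such that $V$ is spanned over $F$ by vectors of $L_g^0\cap V$ of length at most $\mu$. Considering the $\OO$-span of these vectors, we see that
\begin{equation}\label{cover}
\text{every point of $V_\infty$ lies within $O(\mu_g(V))$ of $L_g^0\cap V$.}
\end{equation}
Let $\sigma_g(V)$ be the least distance from a point of $L_g\setminus V$ to $V_\infty$. With a constant $B\geq1$ to be fixed shortly, we call $g$ {\it high} if
\begin{equation}\label{high}
\sigma_g(V)>BT\mu_g(V)
\end{equation}
for some $V$. This depends only on the image of $g$ in $Y$.

\medskip
We first show that the high points contribute little to $S(R)$. The argument is a Poincar\'e inequality along the cusp, of the kind used by Lax and Phillips \cite{LP}.

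For given $g$, at most one $V$ of each dimension satisfies (\ref{high}). Indeed, if $V$ and $V'$ both do, and $\mu_g(V)\leq\mu_g(V')$, then $V$ is spanned by vectors of $L_g$ shorter than $\sigma_g(V')$, so $V\subset V'$. Fix one subspace $V$, let $Q$ be its stabilizer in $G$, and let $\mathcal H$ be the set of $g\in G(\A)^1$ satisfying (\ref{high}) for this $V$. Then $Q(F)\backslash\mathcal H$ injects into $Y$. Taking one $V$ of each dimension, we obtain $n-1$ such sets, which cover the high points.

The unipotent radical of $Q$ is $1+\E$, where $\E$ is the space of matrices $E$ with $F^nE\subset V$ and $VE=0$. It acts trivially on $V$ and on $F^n/V$. Hence left multiplication of $g$ by $1+\E(\A)$ changes neither the Euclidean lattice $L_g^0\cap V$ nor the image of $L_g$ in $F_\infty^n/V_\infty$ with its quotient norm. So $Q(F)\backslash\mathcal H$ is a union of compact orbits of $1+\E(\A)$, and we may integrate over these orbits first.

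Fix $g\in\mathcal H$, write $\mu=\mu_g(V)$ and $\sigma=\sigma_g(V)$, and put
$$
\E_g=\{E\in\E(F):L_gE\subset L_g^0\}.
$$
If $E\in\hat\E_g$, then $k=g_f^{-1}(1+E)g_f$ satisfies $\hat L(k^{\pm1}-1)\subset\hat L^0$. Thus $k$ stabilizes $\hat L^0$ and fixes $e$ modulo $\n$, that is, $k\in K_1(\n)$. By strong approximation, the integral of a right $K_1(\n)$-invariant function over the orbit of $g$ is therefore an integral over the torus $\E(F_\infty)/\E_g$. We give this torus the flat metric defined by $|g_\infty^{-1}Eg_\infty|$. The function $E\mapsto\phi((1+E)g)$ on it has mean zero, since $\phi$ is cuspidal, and its gradient has length at most $|\nabla\phi|$.

This torus is small in every direction. The image of $L_g$ in $F_\infty^n/V_\infty$ has minimum $\sigma$. By Mahler's transference theorem \cite[Chapter VIII]{Cassels}, its dual lattice contains a full set of linearly independent vectors of length $O(1/\sigma)$. These have the form $\mathrm{Tr}\circ\xi$, where $\xi:F^n/V\to F$ is $F$-linear,
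$$
\xi(L_g)\subset\mathfrak d^{-1},\qquad |\xi(x)|\ll|x|_g/\sigma.
$$
If $b\in L_g^0\cap V$ and $|b|_g\leq\mu$, the map $x\mapsto D\xi(x)b$ belongs to $\E_g$ and has length $O(\mu/\sigma)$. These maps span $\E(F)$ over $\Q$. By (\ref{high}), the torus thus has diameter $O(1/(BT))$, and its non-trivial characters have frequency $\gg BT$. Parseval's identity shows that the mean of $|\phi|^2$ on it is $O((BT)^{-2})$ times the mean of $|\nabla\phi|^2$. By (\ref{slow}), $\theta$ varies on it by a bounded factor only. Integrating over the orbits and applying (\ref{energy}), we get
$$
\int_{g\text{ high}}|\phi|^2\theta\,dg\ll(BT)^{-2}\int_Y|\nabla\phi|^2\theta\,dg\ll B^{-2}S(R).
$$
We now fix $B=B(n,F)$ so large that, for all $R\geq1$,
\begin{equation}\label{half}
S(R)\leq2\int_{g\text{ not high}}|\phi|^2\theta\,dg.
\end{equation}

\medskip
Suppose next that $g$ is not high. We show that the images under $\tau$ of vectors of length $O(R_0)$ generate $\OO/\n$. Put $V_0=0$, and for $j=1,\dots,n$ let $b_j$ be a shortest vector of $L_g\setminus V_{j-1}$ and $V_j=V_{j-1}+Fb_j$. The lengths $\beta_j=|b_j|_g$ are non-decreasing. Any $l(j-1)+1$ vectors of $L_g$ that are independent over $\Q$ include one outside $V_{j-1}$. Minkowski's second theorem \cite[Chapter VIII]{Cassels} therefore gives
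\begin{equation}\label{mink}
(\beta_1\cdots\beta_n)^l\ll N^{n-1}.
\end{equation}
Define ideals $\n=\mathfrak c_0\subset\mathfrak c_1\subset\cdots\subset\mathfrak c_n=\OO$ by $\tau(L_g\cap V_j)=\mathfrak c_j/\n$, and write
$$
\gamma_j=\Nm(\mathfrak c_j)^{1/l},\qquad \mu_j=\mu_g(V_j).
$$
We need three inequalities. By (\ref{cover}) and the failure of (\ref{high}),
\begin{equation}\label{one}
\beta_{j+1}\leq\sigma_g(V_j)+O(\mu_j)\ll T\mu_j\qquad(1\leq j<n).
\end{equation}
The ideal $\n\mathfrak c_j^{-1}$ contains an $a\neq0$ with $|a|\ll\gamma_0/\gamma_j$, and then $ab_1,\dots,ab_j$ lie in $L_g^0$. Hence
\begin{equation}\label{two}
\mu_j\ll\frac{\gamma_0}{\gamma_j}\beta_j\qquad(1\leq j<n).
\end{equation}
Similarly $\mathfrak c_{j-1}\mathfrak c_j^{-1}$ contains an $a\neq0$ with $|a|\ll\gamma_{j-1}/\gamma_j$. Since $\tau(ab_j)\in\mathfrak c_{j-1}/\n$, there is an $x\in L_g\cap V_{j-1}$ with $ab_j-x\in L_g^0$, and by (\ref{cover}) we may take $|x|_g\ll\mu_{j-1}$. Using (\ref{one}), we obtain
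\begin{equation}\label{three}
\mu_j\ll\mu_{j-1}+\frac{\gamma_{j-1}}{\gamma_j}\beta_j
\ll T\frac{\gamma_{j-1}}{\gamma_j}\mu_{j-1}\qquad(2\leq j<n).
\end{equation}

Let $i$ be the largest index with $\mathfrak c_i\neq\OO$. Then $0\leq i<n$ and $\gamma_i^l\geq p$. The factors in (\ref{three}) telescope, so for $1\leq j\leq i$ the three inequalities give
$$
\beta_{i+1}\ll T\mu_i\ll T^{i-j+1}\frac{\gamma_j}{\gamma_i}\mu_j
\ll T^{i-j+1}\Big(\frac Np\Big)^{1/l}\beta_j.
$$
For $j>i$ we have $\beta_{i+1}\leq\beta_j$. Multiplying these $n$ bounds, we deduce from (\ref{mink}) and (\ref{R0}) that
$$
\beta_{i+1}^{nl}\ll T^{li(i+1)/2}\Big(\frac Np\Big)^{i}N^{n-1}\leq R_0^{nl}.
$$
The lattice $L_g\cap V_{i+1}$ contains $\OO b_1+\cdots+\OO b_{i+1}$ with finite index. Its successive minima are therefore $O(R_0)$, and it has a $\Z$-basis $x_1,\dots,x_s$ with $s\leq nl$ and $|x_j|_g\ll R_0$. As $\mathfrak c_{i+1}=\OO$, the $\tau(x_j)$ generate the additive group $\OO/\n$.

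\medskip
Finally we use these vectors to move from $L_g$ into $L_g^*$. Put $P=2s4^r$, fix $x\in L_g$, and consider the $P^s$ points
\begin{equation}\label{box}
x+u_1x_1+\cdots+u_sx_s,\qquad u_j\in\Z,\quad 0\leq u_j<P.
\end{equation}
For $\mathfrak e\mid\n$, the condition that $\tau$ vanish modulo $\mathfrak e$ confines $(u_1,\dots,u_s)$ to a coset of a sublattice of $\Z^s$ of index $\Nm(\mathfrak e)$. Take a triangular basis of this sublattice, with positive diagonal entries $d_j$. The number of points (\ref{box}) satisfying the condition lies between $\prod\lfloor P/d_j\rfloor$ and $\prod\lceil P/d_j\rceil$, so it differs from $P^s/\Nm(\mathfrak e)$ by at most $sP^{s-1}$. By inclusion and exclusion, the number of points (\ref{box}) in $L_g^*$ is at least
$$
P^s\prod_{\mathfrak p\mid\n}\Big(1-\frac1{\Nm(\mathfrak p)}\Big)-2^rsP^{s-1}\geq2^{-r-1}P^s.
$$
Let $R\geq C_14^rR_0$ with $C_1=C_1(n,F)$ large. Then every point $x'$ of (\ref{box}) has $|x'-x|_g\leq R$, and so $w(xg_\infty/R)\ll w(x'g_\infty/R)$. Sum this over those $x'$ that lie in $L_g^*$, and then over $x\in L_g$. Each $x'\in L_g^*$ occurs $P^s$ times, and hence
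$$
\theta(g)\ll2^r\theta^*(g)
$$
whenever $g$ is not high. Inserting this in (\ref{half}), we arrive at the estimate used in \S3.

\medskip
\noindent
{\bf Lemma.} {\it Let $S(R)$ and $S^*(R)$ be as in (\ref{S}), and $R_0$ as in (\ref{R0}). There is a constant $C_1=C_1(n,F)$ such that, for all $R\geq C_14^rR_0$,}
$$
S^*(R)\gg2^{-r}S(R).
$$

\end{document}
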